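\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Optimal Degree for Approximating Exponentials, up to Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_{B;\delta}(f)$ be the least degree of a polynomial that stays within $\delta$ of $f$ on $[0,B]$. Aggarwal and Alman found $d_{B;\delta}(e^{-x})$ and $d_{B;\delta}(e^{x})$ up to a factor $1+o(1)$, except for $e^{-x}$ with $B\ge\delta^{-\Omega(1)}$, where they left the leading constant open. We determine both degrees up to rounding. For each function we give a real number $D=D(B,\delta)$ such that
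$$d_{B;\delta}=\big\lceil D+o(1)\big\rceil\qquad\text{as } B+\delta^{-1}\to\infty,$$
with no assumption on the relative sizes of $B$ and $\delta^{-1}$. (For $e^{-x}$ we keep $\delta$ away from $\frac12$, where the problem degenerates.)

For $e^x$ the formula is elementary. For $e^{-x}$ it involves one special function $\Phi(s)$, the uniform distance from $e^{-t^2}$ to the entire functions of exponential type $2s$. In particular, for fixed $\delta<\frac12$,
$$d_{B;\delta}(e^{-x})=\big\lceil \Phi^{-1}(\delta)\sqrt B+O(B^{-1/2})\big\rceil .$$
These results follow from a formula for the minimum error in degree $d$ whose relative error is $O(d^{-2/3})$, uniformly for $1\le B\le O(d^2)$.
\end{abstract}

\section{Introduction}

Many algorithms for matrix exponentials, graph partitioning and kernel sums replace an exponential by a polynomial, and their cost is governed by its degree. In these applications the length of the interval and the required accuracy both grow with the input, so one wants to know the degree as a function of both.

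\begin{definition}
For $B\ge1$, $\delta\in(0,1)$ and $f:[0,B]\to\R$, let $d_{B;\delta}(f)$ be the least integer $d\ge1$ for which some polynomial $p$ of degree at most $d$ has $\sup_{[0,B]}|f-p|<\delta$. We also write
$$E_d(B)=\min_{\deg p\le d}\ \max_{x\in[0,B]}\big|e^{-x}-p(x)\big|,\qquad L=\log(\delta^{-1}).$$
\end{definition}

Aggarwal and Alman \cite[Theorems 1.2 and 1.3]{AA} obtained the first-order asymptotics of $d_{B;\delta}(e^{-x})$ and $d_{B;\delta}(e^x)$, with one exception. For $B\ge\delta^{-\Omega(1)}$ they showed only that $d_{B;\delta}(e^{-x})=\Theta(\sqrt{BL})$. They placed the constant between $\frac12$ and $1$ when $\delta\to0$, and asked whether it has a concise description, particularly for fixed $\delta$ \cite[Remark 1.5]{AA}.

In this paper we find that constant, along with every lower-order term that does not tend to zero, in all regimes at once. The answer uses two elementary functions of $z>0$,
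\begin{equation}\label{HP}
H(z)=\int_0^z\arsinh y\,dy=z\arsinh z-\sqrt{1+z^2}+1,\qquad P(z)=\frac{\sqrt{2H(z)}}{z\,(1+z^2)^{1/4}} .
\end{equation}
The first is $1-G$ in the notation of \cite{AA}. The answer also uses one special function.

\begin{definition}\label{defphi}
Let $\mathcal B_\sigma$ be the space of entire functions of exponential type at most $\sigma$ that are real and bounded on $\R$. For $s>0$ set
$$\Phi(s)=\inf_{g\in\mathcal B_{2s}}\ \sup_{t\in\R}\big|e^{-t^2}-g(t)\big| .$$
Proposition \ref{phi} below shows that $\Phi$ is a decreasing bijection from $(0,\infty)$ to $(0,\frac12)$. For $\delta\in(0,\frac12)$ set $\Lambda(\delta)=\Phi^{-1}(\delta)^2$.
\end{definition}

One should think of $\Lambda(\delta)$ as a corrected logarithm. We will see that $0<\Lambda(\delta)<L$, and that
\begin{equation}\label{Lambda}
\Lambda(\delta)=L-\tfrac12\log(4\pi L)+O\Big(\frac{\log L}{L}\Big)\qquad\text{as }\delta\to0.
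\end{equation}
The notation $d=\lceil D+O(\eps)\rceil$ means that $\lceil D-C\eps\rceil\le d\le\lceil D+C\eps\rceil$ for a constant $C$.

\begin{theorem}[Degree of $e^{-x}$ up to rounding]\label{main}
Fix $\delta_0\in(0,\frac12)$. Given $B\ge1$ and $\delta\in(0,\delta_0]$, let $\nu>0$ solve $H(\nu)=2\Lambda(\delta)/B$, and put $n=B\nu/2$. Then
\begin{equation}\label{mainformula}
d_{B;\delta}(e^{-x})=\bigg\lceil n+\frac{\log P(\nu)}{\arsinh\nu}+O\big(\min\{\nu,\,n^{-1/3}\}\big)\bigg\rceil .
\end{equation}
The middle term lies in $(-1,0)$, and $n\to\infty$ whenever $B+\delta^{-1}\to\infty$. We also have the following simpler formulas.
\begin{enumerate}
\item If $B\ge L$, then $d_{B;\delta}(e^{-x})=\Big\lceil\sqrt{B\Lambda(\delta)}+O\big(L^{3/2}B^{-1/2}\big)\Big\rceil$.
\item Fix $r>0$ and suppose $B\le rL$. Let $\mu>0$ solve $H(\mu)=2L/B$, and put $m=B\mu/2$. Then
\begin{equation}\label{elementary}
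d_{B;\delta}(e^{-x})=\bigg\lceil m-\frac{\log\big(\pi B\mu^2\sqrt{1+\mu^2}\big)}{2\arsinh\mu}+O\Big(\frac{\log^2(2+m)}{m}\Big)\bigg\rceil .
\end{equation}
\end{enumerate}
The implied constants depend only on $\delta_0$, and on $r$ in the second part.
\end{theorem}

\begin{theorem}[Degree of $e^{x}$ up to rounding]\label{mainplus}
Given $B\ge1$ and $\delta\in(0,1)$, let $\mu>0$ solve $H(\mu)=2+2L/B$, and put $m=B\mu/2$. Then $d_{B;\delta}(e^x)$ equals the right side of \eqref{elementary}, with an absolute implied constant.
\end{theorem}

Thus, once $B+\delta^{-1}$ is large, these formulas give the degree exactly unless their main term is within $o(1)$ of an integer. In that case they leave two consecutive candidates. The first part of Theorem \ref{main} answers the question from \cite{AA}.

\begin{corollary}[The leading constant]\label{constant}
If $\delta\le\delta_0<\frac12$ and $B/L\to\infty$, then
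$$d_{B;\delta}(e^{-x})=\big(A(\delta)+o(1)\big)\sqrt{BL},\qquad\text{where } A(\delta)=\frac{\Phi^{-1}(\delta)}{\sqrt L}\in(0,1).$$
Moreover, $A(\delta)=1-(1+o(1))\frac{\log L}{4L}$ as $\delta\to0$, and $A(\delta)\to0$ as $\delta\to\frac12$.
\end{corollary}

Behind these results is a single asymptotic formula for the minimum error.

\begin{theorem}[Minimum error]\label{error}
Fix $s_0>0$. For every $B\ge1$ and every integer $d\ge s_0\sqrt B$, setting $\kappa=2d/B$, we have
$$E_d(B)=P(\kappa)\,\Phi\Big(\sqrt{BH(\kappa)/2}\Big)\bigg(1+O\Big(\min\Big\{\kappa^2,\frac{1+\kappa}{d\kappa}\Big\}\Big)\bigg).$$
The implied constant depends only on $s_0$. In particular, the relative error is $O(d^{-2/3})$.
\end{theorem}

\begin{remark}
For $\delta\ge\frac12$ a constant already approximates $e^{-x}$ to within $\delta$. We do not treat the window in which $\delta$ increases to $\frac12$ as $B$ grows. We also do not have a closed form for $\Phi$. It can be computed from finite problems, since Theorem \ref{error} gives $\Phi(s)=E_d(d^2/s^2)+O(d^{-2})$ for fixed $s$.
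\end{remark}

\textbf{Previous bounds.} For fixed $B$, the asymptotics of $E_d(B)$ go back to Bernstein \cite{Ber}. For growing $B$, upper bounds appear in \cite{HL,OSV,SV}, and a lower bound of order $\sqrt B$ on the degree appears in \cite{OSV}. The estimates of \cite{AA} determine $E_d(B)$ up to a factor $(d+B)^{O(1)}$. This factor can exceed $\delta^{-1}$ when $B\ge\delta^{-\Omega(1)}$, which is why that regime remained open there.

Two other lines of work bear on the leading constant. In a statistical setting, Camerlenghi, Favaro, Naulet and Panero \cite[Appendix D]{CFNP} used Bessel functions to prove a lower bound on the error of the shape $c\,s^{-1}e^{-s^2}$, where $s=d/\sqrt B$ and $c$ is an unspecified constant. A bound of that shape is enough to see that the constant tends to $1$ as $\delta\to0$. Separately, Bernstein's limit theorem and its descendants identify limits of polynomial approximation errors on expanding intervals with errors of approximation from $\mathcal B_\sigma$; see \cite{Gan}, and \cite{CD,Gor} for recent versions. The convergence $E_d(d^2/s^2)\to\Phi(s)$ for fixed $s$ is an instance of that principle, and we do not claim it as new. Our contribution is the uniformity in $B$ and $\delta$, together with error terms small enough to distinguish $d$ from $d+1$. We know of no earlier result that gives these degrees to within an additive constant for all $B$ and $\delta$. For a different problem, rational approximation of the exponential with one repeated pole, Xue and Zhang \cite{XZ} recently found the degree to within an additive constant.

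\medskip
\textbf{Phase transitions.} The transition at $B\asymp L$ found in \cite{AA} is the passage from small to large $\nu$ in \eqref{mainformula}. Indeed, Theorem \ref{main} says that the critical-regime equation of \cite{AA} gives the degree to within $O(1)$ in every regime, once $L$ is replaced by $\Lambda(\delta)$. At our precision a second scale appears, namely $B\asymp L^3$. Well above it, the degree is $\lceil\sqrt{B\Lambda(\delta)}+o(1)\rceil$ and the function $H$ plays no role. Well below it, replacing $\Phi$ by its leading asymptotic term changes $n$ by $o(1)$, so the answer is elementary.

\medskip
\textbf{Previous methods.} The upper bounds in \cite{AA} truncate the Chebyshev expansion. The lower bounds there use the size of one Chebyshev coefficient, or the growth of Chebyshev polynomials outside $[-1,1]$. Truncation cannot give Theorem \ref{main}, since it wastes an unbounded number of degrees when $\delta\to0$ and $B/L\to\infty$ (Corollary \ref{truncation}).

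\medskip
\textbf{Our methods.} We compare the tail of the Chebyshev expansion with two models. The first is a geometric sequence, for which Chebyshev found the best approximation explicitly; this use of his solution is classical (see \cite{Ber,Ach,Riv}). The second is a Gaussian, which leads to $\Phi$. For the Gaussian model, the upper bound uses Levitan's periodization with the Fej\'er kernel \cite{Ach}, as the limit theorems above do. The same device gives a lower bound only after a loss of one unit of degree, which we cannot afford. The main new step avoids this loss by constructing an extremal measure for $\Phi(s)$ whose mass decays quadratically, with control that is uniform in $s$.

\subsection{Applications}

We record two consequences, both proved in Section \ref{apps}. The first measures the cost of the usual construction.

\begin{corollary}\label{truncation}
Suppose $\delta\to0$ and $B/L\to\infty$. The least degree at which the truncated Chebyshev expansion of $e^{-x}$ on $[0,B]$ has error below $\delta$ exceeds $d_{B;\delta}(e^{-x})$ by $\big(\frac{\log2}{2}+o(1)\big)\sqrt{B/L}$.
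\end{corollary}

The second concerns monomials. Newman and Rivlin \cite{NR} estimated the error of approximating $x^N$ in degree $d$ up to constant factors. On $[0,1]$, Nakatsukasa and Trefethen \cite{NT} proposed the approximation $\frac12\erfc(d/\sqrt N)$, choosing the factor $\frac12$ from numerical experiments.

\begin{corollary}\label{monomial}
Fix $\delta\in(0,\frac12)$. As $N\to\infty$, the least degree that approximates $x^N$ on $[0,1]$ with error below $\delta$ is $\big\lceil\Phi^{-1}(\delta)\sqrt N+O(N^{-1/2})\big\rceil$. If $d/\sqrt N\to s>0$, then the minimum error in degree $d$ tends to $\Phi(s)$, which is asymptotic to $\frac12\erfc(s)$ as $s\to\infty$.
\end{corollary}

Our results do not change the exponents in the kernel density estimation algorithms of \cite{AA}.

\section{Proof Overview}\label{overview}

Put $\lambda=B/2$ and substitute $x=\lambda(1-\cos\theta)$. Then $e^{-x}$ becomes
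$$f(\theta)=e^{-\lambda(1-\cos\theta)}=\sum_{k\in\Z}a_ke^{ik\theta},$$
where $a_k=a_{-k}=e^{-\lambda}I_k(\lambda)>0$ and $I_k$ is the modified Bessel function. For real $k\ge0$ define
$$J(k)=\lambda H(k/\lambda),\qquad R_k=\sqrt{k^2+\lambda^2},$$
so that $J'(k)=\arsinh(k/\lambda)$ and $J''(k)=1/R_k$. To a degree $d\ge1$ we attach the quantities
\begin{equation}\label{params}
s=\frac d{\sqrt B},\qquad \kappa=\frac d\lambda,\qquad q=e^{-\arsinh\kappa},\qquad M=\frac{e^{-J(d)}}{\sqrt{2\pi R_d}},\qquad T(s)=\frac{e^{-s^2}}s .
\end{equation}

The coefficients just beyond $a_d$ are close to the geometric sequence $Mq^j$. This gives our first estimate.

\begin{proposition}\label{geometric}
For all $B\ge1$ and $d\ge1$, with an absolute implied constant,
$$E_d(B)=\frac M\kappa\bigg(1+O\Big(\frac{1+\kappa}{d\kappa}\Big)\bigg).$$
\end{proposition}

Raising $d$ by one lowers $\log E_d(B)$ by roughly $\arsinh\kappa$. To locate the degree, we therefore need a relative error that is $o(\arsinh\kappa)$. Proposition \ref{geometric} provides this when $d\to\infty$ and $\kappa\gg d^{-1/2}$. For smaller $\kappa$ we use the Gaussian model, which requires some information about $\Phi$.

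\begin{proposition}\label{phi}
The function $\Phi$ is a continuous, strictly decreasing bijection from $(0,\infty)$ to $(0,\frac12)$, and $\Phi(s)<e^{-s^2}$. The function $\varphi(y)=-\log\Phi(\sqrt y)$ is locally Lipschitz. For fixed $s_0,y_0>0$, the following hold.
\begin{enumerate}
\item For $s\ge s_0$ we have $\Phi(s)\asymp T(s)$ and $\Phi(s)=\frac{T(s)}{2\sqrt\pi}\big(1+O(s^{-2})\big)$.
\item For almost every $y\ge y_0$ we have $\varphi'(y)\asymp1$ and $\varphi'(y)=1+O(y^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{gaussian}
Fix $s_0>0$. If $s\ge s_0$ and $\kappa\le1$, then $E_d(B)=e^{s^2-J(d)}\,\Phi(s)\big(1+O(\kappa^2)\big)$.
\end{proposition}

The relative error here is $o(\kappa)$ whenever $\kappa\to0$, so the two models together cover every case. To prove Proposition \ref{gaussian}, we first replace $f$ by a periodic sum of Gaussians. For the lower bound, we integrate this sum against a measure that certifies the value of $\Phi(s)$. The central Gaussian contributes exactly $\Phi(s)$. The next proposition lets us show that the others contribute only $O(\kappa^2\Phi(s))$.

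\begin{proposition}\label{dual}
Fix $s_0>0$. For each $s\ge s_0$ there is a real signed measure $\omega$ on $\R$, of total variation at most $1$, with the following properties.
\begin{enumerate}
\item $\int e^{-t^2}\,d\omega(t)=\Phi(s)$.
\item $\int e^{i\xi t}\,d\omega(t)=0$ for $|\xi|\le2s$.
\item $|\omega|\big([ks,(k+1)s]\big)\le C/(1+k^2)$ for all $k\in\Z$, where $C$ depends only on $s_0$.
\end{enumerate}
\end{proposition}

The first two properties are what duality would give, and the third is the one that needs work. We build $\omega$ from the alternation points of best polynomial approximations. An exact identity relates the weight of each point to the curvature of the error there, and counting zeros bounds that curvature from below.

\section{Preliminaries}

\subsection{Notation}

We write $X\asymp Y$ if $X=O(Y)$ and $Y=O(X)$. Implied constants, and constants called $C$ or $c$, depend only on those of $s_0,y_0,\delta_0,r$ that are fixed in the statement being proved. The space of real polynomials of degree at most $d$ is $\mathcal P_d$, and that of real trigonometric polynomials of degree at most $d$ is $\mathcal T_d$. Distances are taken in the supremum norm.

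\subsection{Trigonometric Polynomials and Functions of Exponential Type}

For a continuous $2\pi$-periodic function $F$ with Fourier coefficients $\widehat F(k)$, put $e_d(F)=\dist(F,\mathcal T_d)$. This is a seminorm, and $e_d(F)\le\sum_{|k|>d}|\widehat F(k)|$. An even function has an even best approximation, so $E_d(B)=e_d(f)$. Similarly, if $h$ is real, even and integrable, then
\begin{equation}\label{tail}
\dist\Big(\int h(\xi)e^{i\xi t}\,d\xi,\ \mathcal B_\sigma\Big)\le\int_{|\xi|>\sigma}|h(\xi)|\,d\xi .
\end{equation}

We use Chebyshev's alternation theorem and the following standard properties of $\mathcal B_\sigma$; see \cite{Ach}.

\begin{fact}\label{bandlimited}
Every $g\in\mathcal B_\sigma$ satisfies $\|g'\|_\infty\le\sigma\|g\|_\infty$ and $|g(z)|\le\|g\|_\infty e^{\sigma|\mathrm{Im}\,z|}$. Hence any bounded sequence in $\mathcal B_\sigma$ has a subsequence that converges locally uniformly to an element of $\mathcal B_\sigma$. If $g\in\mathcal B_\sigma$ is integrable, then its Fourier transform vanishes outside $(-\sigma,\sigma)$.
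\end{fact}

\subsection{Elementary Estimates}

The function $\arsinh$ is concave on $[0,\infty)$, and $\max\{\frac z{1+z},\,z-\frac{z^3}6\}\le\arsinh z\le z$. Therefore
\begin{equation}\label{Hbounds}
\tfrac12z\arsinh z\le H(z)\le z\arsinh z,\qquad \frac{z^2}2-\frac{z^4}{24}\le H(z)\le\frac{z^2}2 .
\end{equation}
With $\eta=\arsinh z$, these give $1>P(z)^2\ge2\eta/\sinh(2\eta)>e^{-2\eta}$. They also show that $z(\log P)'(z)=\frac{z\eta}{2H(z)}-1-\frac{z^2}{2(1+z^2)}$ lies in $[-1,0]$. We record these facts as
\begin{equation}\label{Pbounds}
-\arsinh z<\log P(z)<0,\qquad |(\log P)'(z)|\le\frac1z,\qquad \log P(z)=O(z^2).
\end{equation}

Suppose that $s\ge s_0$ and $\kappa\le1$. Then $d\kappa=2s^2\ge2s_0^2$, so $1/d=O(\kappa)$. For $j\ge0$ it follows that
\begin{equation}\label{small}
\frac1\lambda=O(\kappa^2),\qquad \frac{d+j}d=O(1+j\kappa),\qquad q\le e^{-\kappa/2},\qquad \sum_{j\ge0}(1+j\kappa)^4e^{-j\kappa/2}=O(\kappa^{-1}).
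\end{equation}
We also note that $\kappa\sqrt\lambda=\sqrt2\,s$.

\section{Degree Bounds up to Rounding}

\subsection{The Geometric Model}

We start with the uniform form of Debye's estimate for $I_k$. It is known (see \cite{Olv}), and we include the short proof.

\begin{lemma}\label{debye}
For $\lambda\ge\frac12$ and integers $k\ge0$, we have $a_k=(2\pi R_k)^{-1/2}e^{-J(k)}\big(1+O(R_k^{-1})\big)$.
\end{lemma}

\begin{proof}
In $a_k=\frac1{2\pi}\int_{-\pi}^\pi f(\theta)e^{-ik\theta}d\theta$, shift $\theta$ to $\theta-i\arsinh(k/\lambda)$. Writing $R=R_k$, we obtain
$$a_k=\frac{e^{-J(k)}}{2\pi}\int_{-\pi}^\pi e^{-R(1-\cos\theta)}\cos\big(k(\theta-\sin\theta)\big)\,d\theta .$$
The last factor is $1+O(R^2\theta^6)$, and $1-\cos\theta\ge2\theta^2/\pi^2$. So replacing that factor by $1$ changes the integral by $O(R^{-3/2})$. What remains is $\sqrt{2\pi/R}\,(1+O(R^{-1}))$, by Laplace's method.
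\end{proof}

\begin{proof}[Proof of Proposition \ref{geometric}]
For $j\ge0$ we have $0\le J(d+j)-J(d)-jJ'(d)\le j^2/(2R_d)$ and $R_d\le R_{d+j}\le R_d+j$. Lemma \ref{debye} then gives
\begin{equation}\label{geomcoef}
a_{d+j}=O(Mq^j),\qquad |a_{d+j}-Mq^j|=O\big(Mq^j(1+j^2)/R_d\big).
\end{equation}
Next, $\frac{2q}{1-q^2}=\frac1\kappa$, $\,1-q\ge\frac\kappa{1+\kappa}$, and $R_d\ge\frac12\lambda(1+\kappa)$. Hence
\begin{equation}\label{geomsum}
\sum_{j\ge1}|a_{d+j}-Mq^j|=O\Big(\frac{Mq}{(1-q)^3R_d}\Big)=O\Big(\frac M\kappa\cdot\frac{1+\kappa}{d\kappa}\Big).
\end{equation}
Let $K(\theta)=2\sum_{j\ge1}q^j\cos((d+j)\theta)$. With $z=e^{i\theta}$, we have
$$K(\theta)-\frac{2q^2}{1-q^2}\cos(d\theta)=\frac{2q}{1-q^2}\,\mathrm{Re}\Big(z^d\,\frac{z-q}{1-qz}\Big).$$
The expression in parentheses has modulus $1$ and winds $d+1$ times around the origin. Its real part therefore alternates between $1$ and $-1$ at $2d+2$ points, and so $e_d(K)=1/\kappa$. Finally, $|e_d(f)-Me_d(K)|\le e_d(f-MK)$, which is at most twice the sum in \eqref{geomsum}.
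\end{proof}

\subsection{The Gaussian Model}

Define
$$\gamma(\theta)=e^{-B\theta^2/4}=\int b(\xi)e^{i\xi\theta}d\xi,\qquad b(\xi)=\frac{e^{-\xi^2/B}}{\sqrt{\pi B}},\qquad \Gamma(\theta)=\sum_{\ell\in\Z}\gamma(\theta+2\pi\ell)=\sum_{k\in\Z}b(k)e^{ik\theta}.$$
The change of variables $t=\sqrt B\,\theta/2$ shows that $\dist(\gamma,\mathcal B_d)=\Phi(s)$.

\begin{lemma}\label{replace}
Fix $s_0>0$. If $s\ge s_0$ and $\kappa\le1$, then $E_d(B)=e^{s^2-J(d)}\big(e_d(\Gamma)+O(\kappa^2T(s))\big)$.
\end{lemma}

\begin{proof}
Put $\alpha=e^{s^2-J(d)}$, and let $k=d+j$ with $j\ge1$. By Lemma \ref{debye},
$$a_k=\frac{e^{-J(k)}}{\sqrt{2\pi\lambda}}\Big(1+O\Big(\frac1\lambda+\frac{k^2}{\lambda^2}\Big)\Big).$$
On the other hand,
$$\alpha b(k)=\frac{e^{-J(k)-X}}{\sqrt{2\pi\lambda}},\qquad\text{where}\quad 0\le X=\int_d^k\Big(\frac y\lambda-\arsinh\frac y\lambda\Big)dy\le\frac{jk^3}{6\lambda^3}.$$
Since $J$ is convex, $e^{-J(k)}\le e^{-J(d)}q^j$. Using \eqref{small}, we deduce that
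$$|a_k-\alpha b(k)|=O\Big(\lambda^{-1/2}e^{-J(d)}\,\kappa^2(1+j\kappa)^4e^{-j\kappa/2}\Big).$$
Summing over $j$ gives $e_d(f-\alpha\Gamma)=O\big(\kappa^2e^{-J(d)}/(\kappa\sqrt\lambda)\big)=O(\alpha\kappa^2T(s))$.
\end{proof}

\begin{lemma}\label{levitan}
Fix $s_0>0$. If $s\ge s_0$ and $\kappa\le1$, then $e_d(\Gamma)\le\Phi(s)+O(\kappa^2T(s))$.
\end{lemma}

\begin{proof}
Let $\chi(\theta)=(2\sin(\theta/2)/\theta)^2=\int_{-1}^1(1-|u|)e^{iu\theta}du$. For bounded continuous $F$, define
$$\mathcal LF(\theta)=\sum_{\ell\in\Z}(F\chi)(\theta+2\pi\ell).$$
Since $\chi\ge0$ and $\mathcal L1=1$, we have $\|\mathcal LF\|_\infty\le\|F\|_\infty$. If $g\in\mathcal B_d$, then $g\chi\in\mathcal B_{d+1}$ is integrable, so $\mathcal Lg\in\mathcal T_d$ by Fact \ref{bandlimited}. Hence $e_d(\mathcal L\gamma)\le\Phi(s)$.

The $k$th Fourier coefficient of $\mathcal L\gamma$ is $\int_{-1}^1(1-|u|)b(k-u)\,du$. It differs from $b(k)$ by at most $\max_{|\xi-k|\le1}|b''(\xi)|$. We have $b''(\xi)=(\xi^2\lambda^{-2}-\lambda^{-1})b(\xi)$, and $b(d+y)\le b(d)e^{-y\kappa}$ for $y\ge0$. For $k=d+j$ with $j\ge1$, the difference is therefore $O\big(\kappa^2(1+j\kappa)^2e^{-j\kappa}b(d)\big)$, by \eqref{small}. Summing over $j$ gives $e_d(\Gamma-\mathcal L\gamma)=O(\kappa b(d))$. This proves the lemma, because $b(d)/\kappa=T(s)/(2\sqrt\pi)$.
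\end{proof}

These two lemmas yield the case of Bernstein's limit theorem that we need.

\begin{lemma}\label{limit}
Fix $s>0$, put $B=d^2/s^2$, and let $d\to\infty$. Then $E_d(B)\to\Phi(s)$ and $M/\kappa\to T(s)/(2\sqrt\pi)$. Moreover, the first part of Proposition \ref{phi} holds.
\end{lemma}

\begin{proof}
Here $\kappa=2s^2/d\to0$, and $J(d)\to s^2$ by \eqref{Hbounds}. This gives the limit of $M/\kappa$. Lemmas \ref{replace} and \ref{levitan} give $\limsup E_d(B)\le\Phi(s)$.

For the reverse inequality, let $p_d$ be the best polynomial and set $g_d(t)=p_d\big(B\sin^2(t/\sqrt B)\big)$. Then $g_d\in\mathcal B_{2s}$ and $\|g_d\|_\infty\le2$. Take a subsequence along which $E_d(B)$ tends to its lower limit and $g_d$ converges locally uniformly to some $g\in\mathcal B_{2s}$. Since $B\sin^2(t/\sqrt B)\to t^2$, we get $|e^{-t^2}-g(t)|\le\liminf E_d(B)$ for every $t$.

Passing to the limit in Proposition \ref{geometric} now gives $\Phi(s)=\frac{T(s)}{2\sqrt\pi}(1+O(s^{-2}))$, with an absolute constant. So $\Phi(s)\asymp T(s)$ for large $s$. As $\Phi$ is nonincreasing and at most $\frac12$, this extends to all $s\ge s_0$.
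\end{proof}

\subsection{Alternation Points and Their Weights}

In this subsection $d\ge2$, $p\in\mathcal P_d$ is the best approximation to $e^{-x}$ on $[0,B]$, $\varrho(x)=e^{-x}-p(x)$, and $E=E_d(B)>0$. There are $d+2$ points at which $\varrho$ alternates between $E$ and $-E$. Since $\varrho^{(d+1)}$ never vanishes, $\varrho'$ has at most $d$ zeros. Both endpoints are therefore among these points, which we write as
$$0=x_0<x_1<\dots<x_{d+1}=B,\qquad x_i=\lambda(1-\cos\theta_i),\quad\theta_i\in[0,\pi].$$
Note that $\varrho'(x_i)=0$ for $1\le i\le d$.

\begin{lemma}\label{alternation}
We have $(i-1)\pi/d\le\theta_i\le i\pi/d$ for $0\le i\le d+1$. Moreover, $x_j(B-x_j)|\varrho''(x_j)|\ge d^2E$ for $1\le j\le d$.
\end{lemma}

\begin{proof}
We first claim that $f-U$ has at most $2d+2$ zeros on the circle, for every $U\in\mathcal T_d$. (This reflects the variation diminishing property of $f$; see \cite{MSW}.) We may assume $U\ne0$. The derivative of $U/f$ is $(U'+\lambda U\sin\theta)/f$. Its numerator lies in $\mathcal T_{d+1}$, and it is nonzero because $f$ is not a trigonometric polynomial. The claim follows by applying Rolle's theorem to $1-U/f$ on the circle.

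Let $\psi(\theta)=\varrho(\lambda(1-\cos\theta))$. This function alternates between $\pm E$ at the $2d+2$ points $\pm\theta_i$ of the circle, which we call nodes. By the claim, $\psi-U$ cannot change sign $2d+4$ times for any $U\in\mathcal T_d$.

Suppose that $\theta_{i+1}-\theta_i>\pi/d$, and let $\sigma$ be the sign of $\psi(\theta_i)$. Since $\psi$ is analytic and nonconstant, we can choose $\beta$ and $E'<E$ such that $\theta_i<\beta<\beta+\pi/d<\theta_{i+1}$ and $|\psi|<E'$ at both $\beta$ and $\beta+\pi/d$. Then $\psi-\sigma E'\cos(d(\theta-\beta))$ has the sign of $\psi$ at every node, the sign $-\sigma$ at $\beta$, and the sign $\sigma$ at $\beta+\pi/d$. This makes $2d+4$ sign changes, a contradiction. So every gap is at most $\pi/d$. Counting gaps from $\theta_0=0$ and from $\theta_{d+1}=\pi$ gives the first assertion.

For the second, note that $\psi''(\theta_j)=x_j(B-x_j)\varrho''(x_j)$. Suppose that $|\psi''(\theta_j)|<d^2E$. We treat the case $\psi(\theta_j)=E$; in the other case all signs are reversed. The function
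$$F(\theta)=\psi(\theta)-E\cos(d(\theta-\theta_j))$$
has a strict local minimum at $\theta_j$, with value $0$. So $F$ is positive at some $\theta^-\in(\theta_{j-1},\theta_j)$ and some $\theta^+\in(\theta_j,\theta_{j+1})$. At every other node, $F$ is zero or has the sign of $\psi$.

Let $V\in\mathcal T_d$ interpolate $\psi$ at the $2d+1$ nodes other than $\theta_j$. Then $V$ has $2d$ zeros outside $[\theta_{j-1},\theta_{j+1}]$, and so it has none inside. Thus $V(\theta_j)<0$. For small $\eps>0$, the function $F+\eps V$ has the sign of $\psi$ at the nodes other than $\theta_j$, and has signs $+,-,+$ at $\theta^-,\theta_j,\theta^+$. This again makes $2d+4$ sign changes.
\end{proof}

Define the weights
$$w_i=\frac1Z\prod_{k\ne i}\frac1{x_k-x_i},\qquad 0\le i\le d+1,$$
where $Z>0$ is chosen so that $\sum_i|w_i|=1$. They alternate in sign, and $\sum_iw_iQ(x_i)=0$ for all $Q\in\mathcal P_d$.

\begin{lemma}\label{weights}
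We have $\sum_iw_ie^{-x_i}=E$, and the following hold.
\begin{enumerate}
\item $E_d(\tau B)\ge\tau^{\exp(-2x_1)}E$ for $1\le\tau\le2$.
\item $\displaystyle|w_j|\le\frac{2}{d^2E\,(x_j-x_1)}\sum_{k\ge d}(k^2+\lambda)a_k$ for $2\le j\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\ge2$, let $h_\ell$ be the convolution of the functions $e^{-x_1\tau},\dots,e^{-x_\ell\tau}$ on $\tau\ge0$. Taking Laplace transforms and partial fractions gives
$$h_\ell(\tau)=\sum_{i=1}^\ell e^{-x_i\tau}\prod_{1\le k\le\ell,\ k\ne i}\frac1{x_k-x_i}.$$
As a convolution of positive functions, $h_\ell$ is positive for $\tau>0$. Also $e^{x_1\tau}h_\ell(\tau)$ is nondecreasing, since it is the integral over $[0,\tau]$ of a nonnegative function that does not depend on $\tau$. Set
$$u(\tau)=\sum_iw_ie^{-\tau x_i},\qquad v(\tau)=\sum_iw_ix_i(B-x_i)e^{-\tau x_i}.$$
Then $u(0)=0$, $u'=h_{d+1}/Z$ and $v=-h_d/Z$. In particular $u(1)>0$. Since $u(1)=\sum_iw_i\varrho(x_i)=\pm E$, we get $u(1)=E$.

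The monotonicity of $e^{x_1\tau}u'(\tau)$ gives $u(\tau)\le\tau e^{x_1\tau}u'(\tau)$. Hence $(\log u)'(\tau)\ge e^{-2x_1}/\tau$ on $[1,2]$. The weights annihilate $\mathcal P_d$, so $u(\tau)$ is at most the distance from $e^{-\tau x}$ to $\mathcal P_d$ on $[0,B]$. That distance is $E_d(\tau B)$, and the first part follows.

For the second part, write $F[x,y]=\frac{F(x)-F(y)}{x-y}$, with $F[y,y]=F'(y)$. Consider the function $x(B-x)\,\varrho'[x,x_j]$. It vanishes at every $x_i$ with $i\ne j$. Moreover,
$$\varrho'[x,x_j]=\int_0^1e^{-\tau x-(1-\tau)x_j}\,d\tau-p'[x,x_j],$$
and $x(B-x)\,p'[x,x_j]$ lies in $\mathcal P_d$. Summing against the weights therefore gives the identity
\begin{equation}\label{identity}
w_j\,x_j(B-x_j)\,\varrho''(x_j)=\int_0^1e^{-(1-\tau)x_j}\,v(\tau)\,d\tau .
\end{equation}
For $\tau\le1$ we have $|v(\tau)|\le e^{(1-\tau)x_1}|v(1)|$. Combining this with \eqref{identity} and Lemma \ref{alternation} yields
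$$|w_j|\,d^2E\le\frac{|v(1)|}{x_j-x_1}.$$
Finally, $x(B-x)e^{-x}=\lambda^2f\sin^2\theta=f''+\lambda f\cos\theta$. It follows that
$$|v(1)|\le e_d(f''+\lambda f\cos\theta)\le2\sum_{k\ge d}(k^2+\lambda)a_k.\qedhere$$
\end{proof}

\subsection{The Function $\Phi$ and Its Extremal Measure}

\begin{proof}[Proof of Proposition \ref{phi}]
The first part was shown in Lemma \ref{limit}. By \eqref{tail}, $\Phi(s)\le\erfc(s)<e^{-s^2}$.

Put $W(s)=e^{s^2}\Phi(s)$, and let $\tau\in[\frac12,2]$. Rescaling $t$ shows that $W(s/\sqrt\tau)$ is the distance to $\mathcal B_{2s}$ from
$$e^{s^2/\tau-\tau t^2}=\int\frac{e^{-(\xi^2-4s^2)/(4\tau)}}{2\sqrt{\pi\tau}}\,e^{i\xi t}\,d\xi .$$
For $|\xi|\ge2s$, write $\zeta=(\xi^2-4s^2)/4$. The $\tau$-derivative of the density is $O((1+\zeta)e^{-\zeta/2})$, and $|d\xi|\le d\zeta/s$. So \eqref{tail} gives $|W(s/\sqrt\tau)-W(s)|=O(|\tau-1|/s)$. Since $W(s)\asymp1/s$, we obtain
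\begin{equation}\label{W}
W(s/\sqrt\tau)=W(s)\big(1+O(|\tau-1|)\big)\qquad\text{for } s\ge s_0 .
\end{equation}
Now $\varphi(y)=y-\log W(\sqrt y)$. Hence $\varphi$ is locally Lipschitz, and $\varphi'(y)=1+O(y^{-1})$ for almost every $y\ge y_0$.

Next take $B=d^2/s^2$. Lemma \ref{alternation} gives $x_1\le B\theta_1^2/4\le\pi^2/(4s^2)$. Letting $d\to\infty$ in the first part of Lemma \ref{weights}, and using Lemma \ref{limit}, we find that
$$\Phi(s/\sqrt\tau)\ge\tau^{\exp(-\pi^2/(2s^2))}\,\Phi(s)\qquad\text{for }1\le\tau\le2 .$$
Thus $\Phi$ is strictly decreasing, and $y\varphi'(y)\ge e^{-\pi^2/(2y)}$ almost everywhere. Together with $\varphi'(y)=1+O(y^{-1})$, this proves the second part.

It remains to show that $\Phi(s)\to\frac12$ as $s\to0$. The constant $\frac12$ gives $\Phi\le\frac12$. If $g\in\mathcal B_{2s}$ has error $\eps\le1$, then $\|g'\|_\infty\le4s$, and so $1-e^{-t^2}\le2\eps+4s|t|$. Let $s\to0$ and then $t\to\infty$.
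\end{proof}

The first part of Proposition \ref{phi} gives $\varphi(y)=y+\frac12\log(4\pi y)+O(y^{-1})$ for large $y$. Since $\varphi(\Lambda(\delta))=L$, this proves \eqref{Lambda}. The bound $\Phi(s)<e^{-s^2}$ gives $\Lambda(\delta)<L$.

\begin{proof}[Proof of Proposition \ref{dual}]
Fix $s\ge s_0$, put $B=d^2/s^2$, and let $d\to\infty$. Set $t_i=\sqrt B\,\theta_i/2$. By Lemma \ref{alternation},
\begin{equation}\label{ti}
\frac{(i-1)\pi}{2s}\le t_i\le\frac{i\pi}{2s},\qquad\text{and also}\qquad x_i=B\sin^2\Big(\frac{t_i}{\sqrt B}\Big)\ge\frac{4t_i^2}{\pi^2}.
\end{equation}
Let $\omega_d$ place mass $w_i/2$ at each of $t_i$ and $-t_i$, for $0\le i\le d+1$. Pass to a subsequence along which $t_i\to t_i^*$ and $w_i\to w_i^*$ for every $i$, so that $x_i\to(t_i^*)^2$. Let $\omega$ place mass $w_i^*/2$ at each of $t_i^*$ and $-t_i^*$. Its total variation is at most $1$. By \eqref{ti}, $\int g\,d\omega_d\to\int g\,d\omega$ for every continuous $g$ that vanishes at infinity. For the same reason, $E_d(B)=\sum_iw_ie^{-x_i}$ tends to $\int e^{-t^2}d\omega$. Lemma \ref{limit} now gives the first property.

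The measure $\omega_d$ annihilates $U(2t/\sqrt B)$ for every $U\in\mathcal T_d$. Indeed, the odd part of $U$ cancels by symmetry, and the even part is a polynomial in $x$ of degree at most $d$. Let $g$ be a real Schwartz function whose Fourier transform is supported in $[-2s,2s]$. Its periodization with period $\pi\sqrt B$ has the form $U(2t/\sqrt B)$, and differs from $g$ by $o(1)$ uniformly on the support of $\omega_d$. Hence $\int g\,d\omega=0$. So the Fourier transform of $\omega$ vanishes on $(-2s,2s)$, and by continuity on $[-2s,2s]$. This is the second property.

For the third, \eqref{geomcoef} and \eqref{small} give $\sum_{k\ge d}(k^2+\lambda)a_k=O(d^2M/\kappa)$ once $\kappa\le1$. By Lemma \ref{limit}, $M/(\kappa E_d(B))$ tends to $T(s)/(2\sqrt\pi\,\Phi(s))=O(1)$. For $j\ge3$ we have $t_j^*\ge\pi/s\ge2t_1^*$. The second part of Lemma \ref{weights} therefore yields
$$|w_j^*|\le\frac{C}{(t_j^*)^2}\qquad\text{for } j\ge3,$$
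where $C$ depends only on $s_0$. Consider an interval of length $s$ at distance $y>\pi/s$ from the origin. By \eqref{ti}, it contains atoms for at most $2s^2/\pi+2=O(s^2)$ indices $j$, all of which are at least $3$. Its mass is thus $O(s^2/y^2)$. This handles $[ks,(k+1)s]$ whenever $|k|>1+\pi/s_0^2$. For the remaining $k$ we use the bound $1$ on the total variation.
\end{proof}

\subsection{Estimates for the Minimum Error}

\begin{proof}[Proof of Proposition \ref{gaussian}]
By Lemmas \ref{replace} and \ref{levitan}, and since $\Phi(s)\asymp T(s)$, it suffices to prove that $e_d(\Gamma)\ge\Phi(s)-O(\kappa^2T(s))$. Use the variable $t=\sqrt B\,\theta/2$. The elements of $\mathcal T_d$ then have frequencies in $[-2s,2s]$, so they are annihilated by the measure $\omega$ of Proposition \ref{dual}. Therefore
\begin{equation}\label{alias}
e_d(\Gamma)\ge\int\Gamma\Big(\frac{2t}{\sqrt B}\Big)d\omega(t)=\Phi(s)+\sum_{\ell\ne0}\int e^{-(t-\pi\ell\sqrt B)^2}d\omega(t).
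\end{equation}

To bound the last sum, we replace the Gaussian by a much smaller function with the same high frequencies. We have $e^{-t^2}=\int g(\xi)e^{i\xi t}d\xi$, where $g(\xi)=e^{-\xi^2/4}/(2\sqrt\pi)$. Define
$$h(\xi)=g\big(2s+\big||\xi|-2s\big|\big),\qquad \rho(t)=\int h(\xi)e^{i\xi t}\,d\xi .$$
Since $h=g$ outside $[-2s,2s]$, Fubini's theorem shows that $e^{-(t-y)^2}$ and $\rho(t-y)$ have the same integral against $\omega$, for every $y\in\R$.

The function $h$ is continuous and piecewise smooth, and $\int|h|=O(T(s))$. As $|g'|$ is unimodal on $[0,\infty)$, the total variation of $h'$ is $O(\sup_{\xi\ge2s}|g'(\xi)|)=O(s^2T(s))$. Integrating by parts twice, we obtain
$$|\rho(t)|\le\frac{C\,T(s)}{1+t^2/s^2}.$$
The third property in Proposition \ref{dual} then gives, for $y\ne0$,
$$\Big|\int\rho(t-y)\,d\omega(t)\Big|\le C\,T(s)\sum_{k\in\Z}\frac1{(1+k^2)\big(1+(k-y/s)^2\big)}=O\Big(\frac{s^2T(s)}{y^2}\Big).$$
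Taking $y=\pi\ell\sqrt B$, we see that the sum in \eqref{alias} is $O(s^2T(s)/B)$. Since $s^2/B=\kappa^2/4$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{error}]
Write $J=J(d)=BH(\kappa)/2$. By \eqref{Hbounds}, $J\ge\frac{d\kappa}{2(1+\kappa)}\ge\frac12\min\{s_0^2,\frac12\}$. The definitions give $P(\kappa)\,T(\sqrt J)/(2\sqrt\pi)=M/\kappa$. So the first part of Proposition \ref{phi} shows that
$$P(\kappa)\Phi(\sqrt J)\asymp\frac M\kappa,\qquad P(\kappa)\Phi(\sqrt J)=\frac M\kappa\bigg(1+O\Big(\frac{1+\kappa}{d\kappa}\Big)\bigg).$$
Comparing with Proposition \ref{geometric} proves the theorem with relative error $O(\frac{1+\kappa}{d\kappa})$. For $\kappa\ge1$ this is also $O(\kappa^2)$.

Now let $\kappa\le1$. By \eqref{Hbounds}, $1-\kappa^2/12\le J/s^2\le1$. Thus \eqref{W} gives $e^{s^2}\Phi(s)=e^J\Phi(\sqrt J)(1+O(\kappa^2))$. Also $P(\kappa)=1+O(\kappa^2)$. So Proposition \ref{gaussian} proves the theorem with relative error $O(\kappa^2)$.

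For the last assertion, use the bound $\kappa^2$ when $\kappa\le d^{-1/3}$, and the other bound otherwise.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Theorem \ref{mainplus}}

The degree $d_{B;\delta}(e^{-x})$ is the least $d\ge1$ with $E_d(B)<\delta$, and $E_d(B)$ is nonincreasing in $d$. This gives the following rounding principle. Let $D\ge3$, and let $\eps>0$ be sufficiently small. Suppose that for each integer $d$ with $|d-D|\le2$ there is some $\beta>0$ with
\begin{equation}\label{sign}
\log\big(E_d(B)/\delta\big)=\beta\,\big(D-d+O(\eps)\big).
\end{equation}
Then $d_{B;\delta}(e^{-x})=\lceil D+O(\eps)\rceil$. To see this, apply \eqref{sign} to $d=\lceil D+C\eps\rceil$ and to $d=\lceil D-C\eps\rceil-1$, where $C$ exceeds the implied constant.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda=\Lambda(\delta)$, $\eta=\arsinh\nu$, $D=n+\eta^{-1}\log P(\nu)$ and $\eps=\min\{\nu,n^{-1/3}\}$. By \eqref{Pbounds}, $n-1<D<n$. We have $J(n)=\Lambda$ and $\log\delta=-\varphi(J(n))$. By \eqref{Hbounds},
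\begin{equation}\label{nlarge}
n^2\ge B\Lambda\ge B\Lambda(\delta_0),\qquad \Lambda\ge n\eta/2 .
\end{equation}
In particular, $n\to\infty$ when $B+\delta^{-1}\to\infty$. If $n$ is bounded, then so are $B$, $\delta^{-1}$ and the degree, while $\eps$ is bounded below. In that case \eqref{mainformula} holds with a large enough constant. So we may assume that $n$ is large.

Let $d$ be an integer with $|d-D|\le2$, so that $|d-n|\le3$. Then $\kappa=\nu(1+O(1/n))$, and Theorem \ref{error} applies with $s_0=\frac12\sqrt{\Lambda(\delta_0)}$. It gives
\begin{equation}\label{logratio}
\log\big(E_d(B)/\delta\big)=\log P(\kappa)+\varphi(J(n))-\varphi(J(d))+O\Big(\min\Big\{\nu^2,\frac{1+\nu}{n\nu}\Big\}\Big).
\end{equation}
By the mean value theorem and the concavity of $\arsinh$,
$$J(n)-J(d)=\eta\,(n-d)\big(1+O(1/n)\big).$$
Together with \eqref{nlarge}, this also shows that $J(d)\ge\Lambda/2$.

Suppose first that $\nu\le n^{-1/3}$, so that $\eps=\nu\asymp\eta$. By \eqref{Pbounds}, $\log P(\kappa)=O(\nu^2)$ and $D=n+O(\nu)$. Since $\varphi'\asymp1$, the right side of \eqref{logratio} equals $\beta(n-d)+O(\nu^2)$ for some $\beta\asymp\nu$. This is \eqref{sign}.

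Suppose instead that $\nu>n^{-1/3}$, so that $\eps=n^{-1/3}$ and $\eta\ge\eps/2$. Then $\Lambda\ge n^{2/3}/4$ by \eqref{nlarge}, so $\varphi'=1+O(n^{-2/3})$ between $J(d)$ and $J(n)$. By \eqref{Pbounds}, $\log P(\kappa)=\log P(\nu)+O(1/n)$. The error term in \eqref{logratio} is $O(n^{-2/3})=O(\eta\eps)$. Hence the right side of \eqref{logratio} equals $\eta\,(D-d+O(\eps))$, which is again \eqref{sign}. This proves \eqref{mainformula}.

For the first part, $B\ge L>\Lambda$ gives $H(\nu)<2$. So $\nu$ is bounded, and \eqref{Hbounds} gives $\nu=2\sqrt{\Lambda/B}\,(1+O(\Lambda/B))$. Thus $n=\sqrt{B\Lambda}+O(L^{3/2}B^{-1/2})$. The other two terms in \eqref{mainformula} are $O(\nu)=O(\sqrt{L/B})$, which is absorbed because $L\ge\log2$.

For the second part, $\mu$ is bounded below in terms of $r$. As before we may assume that $m$ is large. Now put $\eta=\arsinh\mu$ and
$$\Delta=\eta^{-1}\log\big(\mu\sqrt{2\pi R_m}\big).$$
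Since $2\pi R_m=\pi B\sqrt{1+\mu^2}$, the main term of \eqref{elementary} is $D=m-\Delta$. We have $R_m\asymp m$ and $\log\mu\le\eta$, so $\Delta=O(\log m)$. Let $|d-D|\le2$. Using $J(m)=L$ and $J''(k)=1/R_k$, we find that
$$J(d)=L+\eta(d-m)+O\Big(\frac{\log^2m}m\Big),\qquad \log\big(\kappa\sqrt{2\pi R_d}\big)=\eta\Delta+O\Big(\frac{\log m}m\Big).$$
Proposition \ref{geometric} then gives $\log(E_d(B)/\delta)=\eta(D-d)+O(m^{-1}\log^2m)$. As $\eta$ is bounded below, this is \eqref{sign} with $\eps=m^{-1}\log^2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainplus}]
Replacing $x$ by $B-x$ shows that $d_{B;\delta}(e^x)=d_{B;\delta'}(e^{-x})$, where $\delta'=\delta e^{-B}$. We have $\delta'\le e^{-1}$ and $\log(1/\delta')=B+L\ge B$. Apply the second part of Theorem \ref{main} with $\delta_0=e^{-1}$ and $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{constant}]
Divide the first part of Theorem \ref{main} by $\sqrt{BL}$. The error term becomes $O(L/B)$ and the rounding contributes $O((BL)^{-1/2})$, both of which tend to $0$. The assertions about $A(\delta)$ follow from \eqref{Lambda} and Proposition \ref{phi}.
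\end{proof}

\section{Applications to Truncation and Monomials}\label{apps}

\begin{proof}[Proof of Corollary \ref{truncation}]
Let $d_0=d_{B;\delta}(e^{-x})$ and $\kappa_0=2d_0/B$. By Corollary \ref{constant}, $\kappa_0\sim2\sqrt{L/B}\to0$ and $d_0\kappa_0\sim2L\to\infty$. Consider $d=d_0+j$ with $j=O(1/\kappa_0)$. Then $d\sim d_0$, and
$$J(d)-J(d_0)=j\arsinh\kappa_0+O(j^2/\lambda)=j\kappa_0+o(1).$$
So Proposition \ref{geometric} gives $E_d(B)\sim M/\kappa\sim E_{d_0}(B)\,e^{-j\kappa_0}$. Taking $j=-1$ shows that $E_{d_0}(B)\sim\delta$.

All the $a_k$ are positive, so the truncation of degree $d$ has error exactly $2\sum_{k>d}a_k$, which decreases with $d$. By \eqref{geomsum}, this error is asymptotic to
$$\frac{2Mq}{1-q}=(1+q)\frac M\kappa\sim2\delta e^{-j\kappa_0}.$$
It therefore first falls below $\delta$ at $j\sim(\log2)/\kappa_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{monomial}]
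An affine change of variable turns $x^N$ on $[0,1]$ into $(1-x/N)^N$ on $[0,N]$. On that interval $e^x(1-x/N)^N\ge(1-x^2/N^2)^N\ge1-x^2/N$, and so
$$0\le e^{-x}-(1-x/N)^N\le\frac{x^2e^{-x}}N<\frac1N .$$
Hence the minimum error for $x^N$ in degree $d$ is within $1/N$ of $E_d(N)$. By Theorem \ref{error}, it tends to $\Phi(s)$ when $d/\sqrt N\to s$. Proposition \ref{phi} gives $\Phi(s)\sim\frac12\erfc(s)$ as $s\to\infty$.

The same comparison places the least degree between $d_{N;\delta+1/N}(e^{-x})$ and $d_{N;\delta-1/N}(e^{-x})$. The function $\Phi^{-1}$ is locally Lipschitz, by the second part of Proposition \ref{phi}. The first part of Theorem \ref{main} therefore shows that both degrees are $\lceil\Phi^{-1}(\delta)\sqrt N+O(N^{-1/2})\rceil$.
\end{proof}

\end{document}
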